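# Two trees suffice: short proofs for two Euclidean maximum spanning tree problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biniaz (2020) gave a 0.519-approximation for the longest noncrossing spanning tree and a 0.524-approximation for the longest spanning tree with neighborhoods. We prove both theorems from scratch, each in under a page, with the larger ratios 11/20 = 0.55 and 17/31 > 0.548. Each proof builds two trees and bounds one weighted average of their lengths. The first ratio also improves on the best previously known, 0.5467, and it holds even against the longest spanning tree with crossings allowed.

## 1. Introduction

We write $\|p\|$ for the Euclidean norm and $|T|$ for the total length of a straight-line tree $T$. Running times refer to the real RAM.

### The problems and previous results

**Longest noncrossing spanning tree.** Given $n$ points in the plane, find a longest spanning tree whose edges do not cross. As usual, no three points are collinear; Section 4 comments on this convention.

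Alon, Rajagopalan and Suri [1] obtained the ratio 1/2. This was raised to 0.502 by Dumitrescu and Tóth [8] and to 0.503 by Biniaz et al. [4]. These three bounds hold against the longest spanning tree with crossings allowed, a benchmark against which no ratio above $2/\pi$ is possible [1].

By using the fact that the optimal tree is noncrossing, Cabello et al. [5] reached 0.512, and Biniaz [2, Theorem 2] reached 0.519, both in polynomial time. The best previous ratio I know of is 0.5467, due to Cabello, Hoffmann, Klost, Mulzer and Tkadlec [6].

**Longest spanning tree with neighborhoods.** We are given neighborhoods $X_1,\dots,X_n$, each a union of polygons, with $N$ vertices in total. They may overlap. The task is to choose one point from each neighborhood, and a spanning tree on the chosen points, of maximum length. A *bichromatic diameter* is a farthest pair of points taken from two different neighborhoods.

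Chen and Dumitrescu [7] obtained the ratio 0.511. Biniaz [2, Theorem 1] obtained 0.524, in linear time after computing a bichromatic diameter. He later obtained 0.548 [3], the best ratio I know of.

### What is new

We prove the following two theorems, which imply the two main theorems of [2].

**Theorem A.** *Given $n\ge2$ points in the plane, no three collinear, one can compute in $O(n\log n)$ time a noncrossing spanning tree whose length is at least $11/20$ times that of every spanning tree on the points, crossing or not.*

**Theorem B.** *Given $n\ge 2$ neighborhoods and a bichromatic diameter, one can compute in $O(N)$ time a $17/31$-approximation of the longest spanning tree with neighborhoods.*

Theorem A improves 0.5467 against the noncrossing optimum and 0.503 against the unrestricted optimum. Theorem B recovers the ratio 0.548 of [3], so there the contribution is the proof. The table compares the arguments.

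| Problem | Source | Ratio | Ingredients |
|---|---|---|---|
| Noncrossing | [2] | 0.519 | A guessed optimal edge, seven trees per guess, eight lemmas, the Steiner ratio, two ellipses, function plots |
| | [6] | 0.5467 | A guessed optimal edge, six trees, a subdivided lens, a constant defined by a sextic |
| | here | 0.55 | Two trees and one inequality, checked at three points |
| Neighborhoods | [2] | 0.524 | Four trees, six lemmas, the Steiner ratio, lenses and an ellipse |
| | [3] | 0.548 | A multivariable minimization, reduced by a sequence of geometric transformations |
| | here | 0.548 | Two trees and one summation, with no cases |

The new idea in Theorem A is to work from the **centroid** instead of a diameter or a longest optimal edge. Linear functions then sum to zero over the input, so a linear term can be added to a pointwise estimate at no cost. The tree $T$ in that proof is a variant of the extended star of [8]. It is essentially the tree $T_{a,b}$ of [6] with a different dividing line. Averaging candidate trees vertex by vertex is also done in [6].

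In Theorem B, the double star, its length estimate and the form of the bounds on optimal edges come from [7]. We add one star, whose length pays exactly for the radius term in those bounds.

Neither proof relies on any cited result.

## 2. Noncrossing trees: proof of Theorem A

Let $P$ be the point set, and let $a\in P$ be a point farthest from the centroid of $P$. Translate, rotate and scale so that the centroid is the origin and $a=(-1,0)$. Then $P$ lies in the unit disk. Put $P'=P\setminus\{a\}$, and let $x_p$ be the first coordinate of $p$. Since the centroid is the origin,

$$\sum_{p\in P'}x_p=1. \tag{1}$$

Let $T^*$ be any spanning tree of $P$, rooted at $a$. The edge from $p$ to its parent has length at most $1+\|p\|$, so

$$|T^*|\le\sum_{p\in P'}\bigl(1+\|p\|\bigr). \tag{2}$$

**The two trees.** Let $S$ be the star joining $a$ to all other points. It is noncrossing.

Call $p\in P'$ a *right* point if $x_p\ge0$, and a *left* point otherwise. By (1), there is at least one right point. The rays from $a$ through the right points cut the half-plane $x>-1$ into open convex wedges, and each left point lies in one of them. Build a spanning tree $T$ as follows.

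- Join $a$ to every right point.
- For each wedge, choose one right point on its boundary and join it to all left points in the wedge.

Edges of the first kind lie on the rays. An edge of the second kind lies inside its open wedge, apart from its right endpoint, and all edges in one wedge share that endpoint. Hence $T$ is noncrossing. Sorting $P'$ around $a$ lets us build it in $O(n\log n)$ time.

The algorithm returns the longer of $S$ and $T$.

**The inequality.** Root both trees at $a$. Fix $p\in P'$, and write $x=x_p$ and $r=\|p\|$, so that $|x|\le r\le1$. The edge from $p$ to its parent in $S$ has length

$$s=\|p-a\|=\sqrt{1+r^2+2x}.$$

Let $t$ be the length of its parent edge in $T$. If $x\ge0$, then $t=s$. If $x<0$, then $t\ge-x$, because the parent is a right point. We claim that

$$16s+4t-18x\ \ge\ 11(1+r). \tag{3}$$

The left side is at least $16s-22x$ when $x<0$, and it equals $20s-18x$ when $x\ge0$. For fixed $r$, both expressions are concave in $x$, because $s$ is. So it suffices to check the first at the ends of $[-r,0]$ and the second at the ends of $[0,r]$.

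- At $x=-r$ we have $s=1-r$, and the first expression is $16+6r\ge11(1+r)$.
- At $x=0$ both are at least $16\sqrt{1+r^2}\ge8\sqrt2\,(1+r)\ge11(1+r)$.
- At $x=r$ we have $s=1+r$, and the second expression is $20+2r\ge11(1+r)$.

This proves (3). Summing it over $P'$ and using (1) and (2) gives

$$16|S|+4|T|\ \ge\ 11|T^*|+18.$$

Hence $\max\{|S|,|T|\}\ge\frac{11}{20}|T^*|$. ∎

## 3. Neighborhoods: proof of Theorem B

Relabel so that the bichromatic diameter consists of $a\in X_1$ and $b\in X_2$. We may assume $a\ne b$, since otherwise every solution has length zero. Translate and scale so that $b=-a$ and $\|a\|=1$.

Let $v_i$ be a point of $X_i$ farthest from the origin. By convexity of the norm, it can be taken to be a vertex. Put $r_i=\|v_i\|$, and let $R=r_k$ be the largest of $r_1,\dots,r_n$.

Root an optimal tree $T^*$ at its representative of $X_1$. For $i\ge2$, let $\ell_i$ be the length of the edge from the representative of $X_i$ to its parent. Then $|T^*|=\sum_{i\ge2}\ell_i$. The choice of $a,b$ and the triangle inequality give

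$$\ell_i\le2\qquad\text{and}\qquad \ell_i\le R+r_i. \tag{4}$$

**The two trees.** Let $S$ be the star on $v_1,\dots,v_n$ with center $v_k$. Let $D$ be the double star consisting of the edge $ab$ and, for each $i\ge3$, the edge from $v_i$ to the farther of $a$ and $b$. Both trees use one representative of each neighborhood, and both can be built in $O(N)$ time. The algorithm returns the longer one.

**The inequality.** By the triangle inequality,

$$|S|=\sum_{i=1}^n\|v_k-v_i\|\ \ge\ \sum_{i\ge3}(R-r_i). \tag{5}$$

Since $\|v_i-a\|^2+\|v_i+a\|^2=2(1+r_i^2)$, we also have

$$|D|\ \ge\ 2+\sum_{i\ge3}\sqrt{1+r_i^2}. \tag{6}$$

Cauchy–Schwarz gives $13\sqrt{1+r^2}\ge12+5r$. Combining this with (5) and (6), and then using (4), we obtain

$$26|D|+5|S|\ \ge\ 52+\sum_{i\ge3}\bigl(12\cdot2+5(R+r_i)\bigr)\ \ge\ 17\ell_2+\sum_{i\ge3}17\ell_i\ =\ 17|T^*|.$$

Hence $\max\{|D|,|S|\}\ge\frac{17}{31}|T^*|$. ∎

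The same proof works for unions of polytopes in any fixed dimension.

## 4. Remarks

These remarks are not needed for Theorems A and B.

**Sharper constants.** The integer weights were chosen for readability. Other weights give slightly better guarantees for the same algorithms.

In Theorem A, replace (3) by

$$3\sqrt2\,s+(4-2\sqrt2)\,t-(2+2\sqrt2)\,x\ \ge\ 3(1+r).$$

The two concave expressions are now $3\sqrt2\,s-6x$ and $(4+\sqrt2)s-(2+2\sqrt2)x$. The checks at $x=-r,\,0,\,r$ give the respective lower bounds

$$3\sqrt2(1-r)+6r,\qquad 3\sqrt2\sqrt{1+r^2},\qquad 3(1+r)+(1+\sqrt2)(1-r).$$

Each is at least $3(1+r)$. Summing as before gives the ratio $3/(4+\sqrt2)>0.554$.

In Theorem B, let $\delta=(\sqrt7-1)/3=0.5485\ldots$, the positive root of $3\delta^2+2\delta=2$. Then $1+(1-\delta)^2=4\delta^2$, so Cauchy–Schwarz gives $2\delta\sqrt{1+r^2}\ge1+(1-\delta)r$. By (4)–(6),

$$4\delta|D|+(1-\delta)|S|\ \ge\ 8\delta+\sum_{i\ge3}\bigl(2+(1-\delta)(R+r_i)\bigr)\ \ge\ (2-\delta)|T^*|.$$

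The ratio is therefore at least $(2-\delta)/(1+3\delta)=\delta$.

**Collinear points.** The proof in [2] treats every star as noncrossing. This presupposes either general position or the convention that two edges cross only if they meet transversally at a point interior to both.

Under the latter convention, Theorem A holds for all point sets. Assign a left point lying on a ray to either adjacent wedge. Any two edges of $T$ then share an endpoint or lie in opposite closed half-planes of some line through $a$, so they do not cross. The length estimates do not use general position.
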